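\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{\hbox{\rule{6pt}{6pt}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\scal}{\mathrm{scal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Triple Point Bounds from Real Seiberg--Witten Theory and
Topologically Unknotted Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lower bound for the triple point number of knotted surfaces is obtained
from gauge theory. For surfaces of a given genus with negative definite double
branched cover, including all $2$-knots, Miyazawa's real Seiberg--Witten degree
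is shown to be bounded by a function of the triple point number.

First, an excision theorem for the degree is proved. Second, it is used to
remove inessential double curves from a diagram. Third, two copies of the
diagram are stacked, after which the complementary regions and the remaining
double circles can be discarded. As an application, topologically unknotted
projective planes in the $4$-sphere are shown to have arbitrarily large triple
point numbers, and the same holds in every non-orientable genus. Thus no
topological invariant bounds the triple point number from above.
\end{abstract}

\section{Introduction}

The {\it triple point number} $t(F)$ of a smooth closed surface $F\subset S^4$
is the least number of triple points in a generic projection to $3$-space of a
surface smoothly isotopic to $F$. It is the analogue of the crossing number.
Estimating it is one of the two main applications of the quandle cocycle
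invariants \cite{CJKLS}, the other being non-invertibility. These applications
motivated the extension of the invariants to module coefficients by Carter,
Elhamdadi, Gra\~na and Saito \cite{CEGS}. Since the work of Satoh and Shima
\cite{SS04}, cocycles have been the standard means of determining $t(F)$; see
\cite{Ino,Ino2} for the present state of the subject.

To our knowledge, all previous lower bounds for $t(F)$ come from algebraic
topology: colorings, knot modules, linking numbers and normal Euler numbers.
The definition of $t(F)$, on the other hand, uses the smooth structure. This
raises a basic question about such methods. Is the triple point number
determined by the topological type of the surface, or at least bounded in terms
of it?

In this paper we show that it is not. Miyazawa \cite{Miy} defined an integer
invariant, the {\it degree}, from the Seiberg--Witten equations on the double
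branched cover, and used it to find exotic projective planes. We prove that,
for a fixed genus, a surface with large degree has many triple points in every
diagram (Theorem~\ref{boundthm}). The corresponding statement for classical
knots holds for any invariant, since there are only finitely many diagrams with
a given number of crossings. For surfaces there is no such finiteness. A
diagram with $t$ triple points can have any number of additional double curves,
and its complementary regions can be arbitrarily knotted. Already $t=0$ allows
all ribbon $2$-knots. The proof shows that the degree stays bounded in spite of
both kinds of complexity.

After preliminaries in Section~\ref{prelimsec}, an excision theorem is proved
in Section~\ref{excsec}. It allows us to exchange pieces of a $4$-manifold that
have positive scalar curvature, or that are filled with circles rotated by the
covering involution. Inessential double curves are removed in
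Section~\ref{redsec}. The key step is in Section~\ref{doublesec}. When two
copies of a surface are stacked in $S^3\times S^1$, every complementary region
of the diagram gives a piece filled with such circles. Hence $S^3$ can be
replaced by any spin $3$-manifold that contains a neighborhood of the diagram.
In Section~\ref{boundsec} we choose this manifold so that only finitely many
degrees can occur. As the main application, we show that in every
non-orientable genus there are surfaces that are topologically isotopic to an
unknotted surface and have arbitrarily large triple point numbers
(Theorem~\ref{mainthm}). All quandle colorings of these surfaces are constant.

\section{Preliminary}\label{prelimsec}

\subsection*{Diagrams of knotted surfaces}

Write $S^4=B_-\cup(S^3\times[0,1])\cup B_+$, where $B_\pm$ are $4$-balls. A
{\it surface-link} is a smooth closed non-empty surface $F\subset S^4$, not
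necessarily connected or orientable. Put $h(F)=\dim H_1(F;\Z_2)$. We place $F$
in $S^3\times(0,1)$ so that the projection $\pi:F\to S^3$ is generic. Its
singular set consists of double curves, triple points and branch points. The
image with its crossing information is a {\it diagram}, and it determines $F$
up to an isotopy that changes only heights \cite{CS}. A component of the
singular set with no triple point is either a {\it double circle}, or a
{\it double arc} that joins two branch points.

Suppose an embedded $D^2\times[0,1]\subset S^4$ meets $F$ in
$\partial D^2\times[0,1]$. Replacing this annulus by $D^2\times\{0,1\}$ is a
{\it compression}. It is inverse to attaching a $1$-handle, and it does not
increase $h(F)$.

\subsection*{Real spin$^c$ structures}

We follow \cite{TW,Miy,Bar}. A {\it real $4$-manifold} is a compact oriented
smooth $4$-manifold $W$, possibly disconnected, with an orientation preserving
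involution $\iota$. A subscript $-$ denotes the $(-1)$-eigenspace of $\iota$ on
forms or on real (co)homology. We call a closed $W$ {\it definite} if the
intersection form is negative definite on $H^2_-(W)$.

A surface-link $F$ is {\it definite} if its double branched cover $\Sigma(F)$
is. Note that $H^2_-(\Sigma(F))=H^2(\Sigma(F);\R)$. Every $2$-knot is definite.
A connected non-orientable surface of genus $h$ is definite exactly when its
normal Euler number is $2h$, with the sign convention of \cite{Miy}. Thus every
knotted projective plane is definite up to mirror image.

A {\it real spin$^c$ structure} $\s$ is a spin$^c$ structure together with an
antilinear isometric involution $J$ of the spinor bundles $S^\pm$ that covers
$\iota$ and respects Clifford multiplication. Spinors and spin$^c$ connections
are {\it real} if they are invariant under $J$. The real connections form an
affine space over $i\Omega^1_-$, and $c_1(\s)$ is anti-invariant. The real
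structures on a given spin$^c$ structure, if there are any, are classified by
the finite group
\begin{equation}\label{classeq}
H^1(W;\Z)^\iota/(1+\iota^*)H^1(W;\Z),
\end{equation}
see \cite{Li} and \cite[Section 2.1]{Miy}. If $W$ is spin and $\iota$ has a
lift $\tilde\iota$ with $\tilde\iota^2=-1$, then $J=j\tilde\iota$ is a real
structure, where $j$ is the quaternionic structure on spinors.

On a closed $W$, we call $\s$ {\it admissible} if the index
$(c_1(\s)^2-\sigma(W))/8$ of the Dirac operator is zero. A definite $W$ has
finitely many admissible structures, because a definite lattice has finitely
many vectors of a given square and (\ref{classeq}) is finite.

\begin{lemma}\label{zerolemma}
Let $W$ be definite, and let $S\subset W$ be a closed oriented surface with
$S\cdot S=S\cdot\iota S=0$. Then $c_1(\s)[S]=0$ for every real spin$^c$
structure $\s$.
\end{lemma}
{\it Proof.\/}
The class $[S]-\iota_*[S]$ is anti-invariant and has square zero, so it
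vanishes in real homology. The value of $c_1(\s)$ on it is $2c_1(\s)[S]$.
\qed

\subsection*{The degree}

Let $W$ be definite and $\s$ admissible. From now on metrics and cut-off
functions are invariant, spinors and connections are real, and forms are
imaginary and anti-invariant. Let $\Theta_A$ be half the curvature of the
determinant line bundle, so that $\Theta_{A+a}=\Theta_A+da$. Define the
self-dual form $q(\phi)$ by
$\langle\omega\cdot\phi,\phi\rangle=\langle\omega,q(\phi)\rangle$. Then
$|q(\phi)|$ is a positive constant times $|\phi|^2$, and the Weitzenb\"ock
formula gives
\begin{equation}\label{weq}
\int|D_A\phi|^2=\int|\nabla_A\phi|^2+\frac{\scal}{4}|\phi|^2
+\langle\Theta_A^+,q(\phi)\rangle .
\end{equation}

Since $W$ is definite, $d^+:i\Omega^1_-\to i\Omega^+_-$ is onto. Let $Q$ be its
right inverse given by Hodge theory, a pseudodifferential operator of order
$-1$. Fix a connection $A_0$, put $D=D_{A_0}$, and define, for some $k\geq4$,
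$$
\Psi:L^2_k(S^+)^J\to L^2_{k-1}(S^-)^J,\qquad
\Psi(\phi)=D\phi+Q\big(q(\phi)-\Theta^+_{A_0}\big)\cdot\phi .
$$
This is a compact perturbation of a Fredholm operator of index zero. Its zeros
solve the Seiberg--Witten equations $D_A\phi=0$, $\Theta_A^+=q(\phi)$, and they
form a bounded set by the usual estimates.

\begin{definition}{\rm
Let $\deg(W,\s)$ be the absolute value of the Leray--Schauder degree of $\Psi$
on a large ball. Let $\Deg(W)$ be the maximum of $\deg(W,\s)$ over admissible
$\s$, or $0$ if there is none. For a definite surface-link put
$\Deg(F)=\Deg(\Sigma(F))$.
}\end{definition}

By homotopy invariance, the degree does not depend on the metric or on $A_0$.
It is multiplicative under disjoint union, and it is odd by Borsuk's theorem.
If $H^1_-(W)=0$, then $Q$ identifies $i\Omega^+_-$ with the Coulomb slice, and
$\Psi$ is the real monopole map with the connection eliminated. So
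$\deg(W,\s)$ is the invariant of \cite{Miy}. In general it is the degree over
one point of the real Jacobian, as in \cite{Bar}.

\section{Inert pieces and excision}\label{excsec}

The purpose of this section is to find pieces of a real $4$-manifold that do
not affect the degree. Stretching a neck of positive scalar curvature is a
familiar method, see \cite{Bau}. Gluing theorems for the real degree are proved
in \cite{Miy,Bar}, and excision along tori for real Floer homotopy types in
\cite{MPT}. We need necks with $H^1_-\neq0$ and necks of negative scalar
curvature, so we give a direct proof.

\subsection*{Definitions}

A {\it piece} is a real $4$-manifold $N$ with boundary, together with a metric,
a real spin$^c$ structure, and a connection $A_0$ with $\Theta_{A_0}=0$, all of
product form near $\partial N$. Put $N_T=N\cup(\partial N\times[0,T])$.

\begin{definition}{\rm
A piece is {\em inert} if there is $\kappa\in(0,1]$ such that
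\begin{equation}\label{inerteq}
\int_{N_T}|\nabla_A\phi|^2+\frac{\scal}{4}|\phi|^2\ \geq\
\kappa\int_{N_T}|\nabla_A\phi|^2+|\phi|^2
\end{equation}
for all $T\geq0$, all real connections $A$, and all real spinors $\phi$ of
either chirality.
}\end{definition}

A piece of positive scalar curvature is inert. The other example that we need
is the following.

\begin{example}\label{circleex}{\rm
Let $R$ be a compact spin $3$-manifold with a metric that is a product near
the boundary. Let $N$ be the product of $R$ with a circle of length
$\varepsilon$, and let $\iota$ be the half-turn of the circle. Give the circle
its bounding spin structure, and let $A_0$ be the spin connection. Parallel
transport along the circle lifts $\iota$ to a map $\tilde\iota$ with
$\tilde\iota^2=-1$, and this gives a real structure. We call $N$ the
{\em circle piece} over $R$.

An anti-invariant $1$-form has integral zero along each circle. Hence
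{\em every} real connection has holonomy $-1$ along each circle, and
Wirtinger's inequality gives
$$\int_{N_T}|\nabla_A\phi|^2\geq(\pi/\varepsilon)^2\int_{N_T}|\phi|^2 .$$
The scalar curvature is bounded independently of $\varepsilon$ and $T$. So $N$
is inert, with $\kappa=1/2$, for all small $\varepsilon$.
}\end{example}

\subsection*{The excision theorem}

\begin{theorem}\label{excthm}
Let $W=Z\cup N$ and $W'=Z\cup N'$ be definite, with real spin$^c$ structures
$\s$ and $\s'$ that agree on $Z$. Suppose that $N$ and $N'$ are inert pieces
for these structures, and induce the same metric and connection on
$\partial Z$. If $\s$ is admissible, then so is $\s'$, and
$\deg(W,\s)=\deg(W',\s')$.
\end{theorem}
{\it Proof.\/}
Extend the metric and $A_0$ over $Z$, in product form near the boundary. Put
$Z_T=Z\cup(\partial Z\times[0,T])$ and $W_T=Z_T\cup N=Z\cup N_T$, and let
$W_\infty=Z_\infty$ be the manifold with a cylindrical end. We express
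$\deg(W,\s)$ in terms of $Z_\infty$ alone. All constants below are chosen to
work for both $N$ and $N'$.

\smallskip\noindent{\it Step 1: the index.}
By (\ref{weq}) and (\ref{inerteq}), we have
$\|D\phi\|^2_{L^2}\geq\kappa\|\phi\|^2_{L^2_1}$ for compactly supported spinors
of either chirality on $N_\infty$. Hence $D$ is invertible on $N_\infty$. The
Dirac operator of $\partial Z$ has no kernel, since a kernel element cut off
over a long interval would violate this inequality. So $D$ is Fredholm on
$Z_\infty$, and by additivity its index equals the index on $W$ and the index
on $W'$. All three are therefore zero.

\smallskip\noindent{\it Step 2: a uniform estimate.}
Let $\beta$ be a cut-off function that equals $1$ on $Z$ and is supported in
the interior of $Z_1$. Put $\omega(\phi)=\beta q(\phi)-\Theta^+_{A_0}$, a form
supported in $Z_1$. We claim that there are constants $\delta,r>0$, independent
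of $T\in[1,\infty]$, with the following property. If $\phi\in L^2_k$ satisfies
\begin{equation}\label{perteq}
D_A\phi=0,\qquad\Theta_A^+=\beta'q(\phi)+e,\qquad
\beta\leq\beta'\leq1,\qquad\|e\|_{L^2}\leq\delta
\end{equation}
on $W_T$, with $A-A_0$ compactly supported, then
\begin{equation}\label{boundeq}
\|\phi\|_{L^2}\leq r,\qquad\|\omega(\phi)\|_{L^2}\leq r.
\end{equation}

Write $\|\phi\|_A^2=\int|\nabla_A\phi|^2+|\phi|^2$. By (\ref{inerteq}), the
first two terms on the right of (\ref{weq}) contribute at least
$\kappa\|\phi\|^2_A-C\int_Z|\phi|^2$. (For $T=\infty$, first cut $\phi$ off far
along the end.) Kato's inequality and the Sobolev inequality, whose constant is
uniform in $T$, give $|\int\langle e,q(\phi)\rangle|\leq C'\delta\|\phi\|^2_A$.
Choose $\delta$ with $C'\delta\leq\kappa/2$. Then
$$
\frac{\kappa}{2}\|\phi\|_A^2+\int\beta'|q(\phi)|^2\leq C\int_Z|\phi|^2
\leq C''\Big(\int_Z|q(\phi)|^2\Big)^{1/2}.
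$$
Since $\beta'=1$ on $Z$, both sides are bounded, and (\ref{boundeq}) follows.

If $e$ is also bounded in $C^0$, the pointwise Weitzenb\"ock formula gives
$d^*d|\phi|^2\leq C|\phi|^2$, because the quartic term has the favorable sign.
The mean value inequality then bounds $\sup|\phi|$, uniformly in $T$.

\smallskip\noindent{\it Step 3: localizing the connection.}
We construct $L\geq3$ and a linear operator $Q'$, from self-dual forms
supported in $Z_1$ to $1$-forms supported in $Z_L$, such that
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item $Q'$ is bounded from $L^2_m$ to $L^2_{m+1}$ for all $m\geq0$, and
\item $E=d^+Q'-1$ is bounded from $L^2$ to every $L^2_m$, and its norm on $L^2$
is less than $\delta/(r+1)$.
\end{itemize}
Take the operator $Q$ of $W_3$, and a cut-off function $\chi$ that equals $1$
on $Z_2$ and is supported in $Z_3$. Then $d^+(\chi Q\omega)=\omega+K\omega$,
where $K\omega=(d\chi\wedge Q\omega)^+$. The operator $K$ is smoothing, hence
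compact, because $d\chi$ is supported away from $Z_1$.

The $L^2$ harmonic $2$-forms on $Z_\infty$ are identified with the image of
$H^2(Z,\partial Z)\to H^2(Z)$, compatibly with the intersection form
\cite[Proposition 4.9]{APS}. Since $W$ is definite, no non-zero anti-invariant
one is self-dual. Hence the forms $d^+a$, with $a$ smooth and compactly
supported, are dense in $L^2(i\Omega^+_-(Z_\infty))$. So $K$ can be
approximated in norm by operators
$\omega\mapsto\sum_i\langle\omega,\alpha_i\rangle\,d^+a_i$ of finite rank, with
each $a_i$ smooth and compactly supported. For a close approximation,
$Q'\omega=\chi Q\omega-\sum_i\langle\omega,\alpha_i\rangle a_i$ has the stated
properties.

Now fix a finite $T>L$, and deform $\Psi$ on $W_T$ in two stages. First replace
$q$ by $\beta'q$, where $\beta'$ moves linearly from $1$ to $\beta$. At the end
all zeros lie in
$${\cal O}=\{\phi:\|\omega(\phi)\|_{L^2}<r+1\}.$$
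Next, on the closure of ${\cal O}$, replace $Q$ by $(1-u)Q+uQ'$ for
$0\leq u\leq1$. A zero satisfies (\ref{perteq}) with $e=uE\omega(\phi)$, so by
(\ref{boundeq}) it is not on $\partial{\cal O}$.

In both stages the zeros are bounded in $L^2_k$. Indeed, Step 2 bounds
$\sup|\phi|$. This bounds $a=A-A_0$ in $L^2_1$, then $\phi$ in $L^4_1$, then
$a$ in $L^2_2$, and so on. Therefore $\deg(W,\s)$ is, up to sign, the degree on
${\cal O}$ of
\begin{equation}\label{loceq}
\phi\mapsto D\phi+Q'(\omega(\phi))\cdot\phi .
\end{equation}

\smallskip\noindent{\it Step 4: localizing the spinor.}
By Step 1, after enlarging $L$, there is a finite rank operator $\Pi$, with
smooth kernel supported in $Z_L\times Z_L$, such that $D+\Pi$ is invertible on
$Z_\infty$. Let $H$ be the space of $L^2_{k-1}$ negative spinors supported in
$Z_L$. Patch the inverse of $D+\Pi$ on $Z_\infty$ to the inverse of $D$ on
$N_\infty$, using cut-off functions with derivatives $O(1/T)$, as in
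\cite[Chapter 3]{Don}. This shows that $D+\Pi$ is invertible on $W_T$ for large
$T$, and that the operators
$$G_T:H\to L^2_k(Z_L),\qquad G_T\psi=\big((D+\Pi)^{-1}\psi\big)|_{Z_L},$$
converge in norm to $G_\infty$.

Put $\Phi(\phi)=Q'(\omega(\phi))\cdot\phi-\Pi\phi$. It lies in $H$ and depends
only on $\phi|_{Z_L}$. Substitute $\psi=(D+\Pi)\phi$ in (\ref{loceq}). By the
reduction property of the Leray--Schauder degree, $\deg(W,\s)$ is, up to sign,
the degree of
$$f_T(\psi)=\psi+\Phi(G_T\psi)\quad\mbox{on}\quad
{\cal O}_T=\{\psi\in H:\|\omega(G_T\psi)\|_{L^2}<r+1\}.$$
By Step 2 and interior elliptic estimates on $Z_{L+1}$, the zeros of $f_T$ in
${\cal O}_T$ satisfy $\|\omega(G_T\psi)\|_{L^2}\leq r$ and $\|\psi\|\leq r'$.
Here $r'$ is independent of $T$, for $T$ large or infinite. Let
$$\Omega=\{\psi\in H:\|\psi\|<r'+1,\
\|\omega(G_\infty\psi)\|_{L^2}<r+1/2\}.$$
For large $T$, the set $\Omega$ lies in ${\cal O}_T$ and contains all of these
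zeros. Moreover $f_T\to f_\infty$ uniformly on $\overline\Omega$, and
$f_\infty$ has no zero on $\partial\Omega$. Thus $\deg(W,\s)$ is the absolute
value of the degree of $f_\infty$ on $\Omega$. The same is true of
$\deg(W',\s')$.
\qed

\subsection*{Surgeries}

\begin{proposition}\label{surgprop}
Let $W$ be definite, and let $W'$ be obtained from it by one of the following.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item[{\rm(a)}] An invariant $S^2\times D^2$, on which $\iota$ acts by a
reflection in each factor, is replaced by $B^3\times S^1$.
\item[{\rm(b)}] Surgery is done on two disjoint framed $2$-spheres that are
exchanged by $\iota$.
\item[{\rm(c)}] Surgery is done on two disjoint framed $0$-spheres that are
exchanged by $\iota$, preserving the orientation.
\end{enumerate}
Then $W'$ is definite and $\Deg(W')=\Deg(W)$. In particular, a compression of a
definite surface-link is definite and has the same value of $\Deg$.
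\end{proposition}
{\it Proof.\/}
In each case $H_2(W';\R)$ is carried by the common part $Z$, so $W'$ is
definite. The removed and the inserted pieces have standard invariant metrics
of positive scalar curvature with the same product collar. They have spin
structures that agree on the boundary, with matching lifts $\tilde\iota$ such
that $\tilde\iota^2=-1$. In (a) this equation holds because the fixed set has
codimension two. In (b) and (c) it is arranged by a choice of sign.

Let $\s$ be any real spin$^c$ structure on $W$ or on $W'$. By
Lemma~\ref{zerolemma}, $c_1(\s)$ vanishes on the piece, whose cohomology has no
torsion. The group (\ref{classeq}) of the piece is zero. So $\s$ restricts to
the standard real structure on the piece, and $\s|_Z$ extends over the other
piece by its standard structure. Theorem~\ref{excthm}, applied in both
directions, gives the equality.

A compression replaces an annulus in a $4$-ball by two disks. The double
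branched covers of these two pairs are the two pieces in (a).
\qed

\begin{remark}{\rm
The behavior of the degree under tubing, and its use for $0$-concordance of
$2$-knots, are studied in \cite{Tub}. Case (a) is close to that work.
}\end{remark}

\section{Reduced diagrams}\label{redsec}

A neighborhood of a double circle is a bundle of crosses whose monodromy is the
identity or a half-turn. So the two preimages of the circle are both two-sided
or both one-sided in $F$. In the first case we call the circle and its
preimages {\it plain}. Let $\Gamma\subset F$ be the preimage of the union of all
components of the singular set other than plain circles.

\begin{definition}{\rm
A diagram of $F$ is {\em reduced} if
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item the preimage of every double arc is a one-sided curve;
\item no plain curve bounds a disk in $F\setminus\Gamma$;
\item either $F$ is connected, or every sphere component of $F$ meets $\Gamma$.
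\end{enumerate}
}\end{definition}

The use of innermost circles in the next proof goes back to Yajima \cite{Yaj}.

\begin{lemma}\label{redlemma}
Let $F$ be definite and have a diagram with $t$ triple points. Then there is a
definite surface-link $F'$, with $h(F')\leq h(F)$ and $\Deg(F')=\Deg(F)$, that
has a reduced diagram with $t$ triple points.
\end{lemma}
{\it Proof.\/}
Along the interior of a double arc, the diagram is a crossing times an
interval. At each end the branch point changes the crossing into one of its two
smoothings, which in $F$ is a band move. If the two smoothings differ, the
preimage of the arc is one-sided. If they agree, this part of $F$ is the trace
of a band move followed by its reverse, that is, two disks joined by a
$1$-handle. Compress this handle. The effect is to smooth the crossing along
the whole arc, so the arc disappears. This achieves (1).

Suppose a plain curve bounds a disk in $F\setminus\Gamma$. Choose an innermost
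one $c=\partial\Delta$, and let $c'$ be the other preimage of $\pi(c)$. The disk
$\pi(\Delta)$ is embedded and its interior meets no other sheet. Lift it to a
disk with boundary $c'$ that lies entirely above or entirely below $\Delta$,
and thicken this disk in the direction normal to $\pi(\Delta)$ in $S^3$.
Compression along it replaces an annulus around $c'$ by two parallel copies of
$\pi(\Delta)$. This removes the circle $\pi(c)$ and creates no singular point.
By repeating this we achieve (2). By Proposition~\ref{surgprop}, none of these
compressions affects definiteness or $\Deg$.

A sphere component that misses $\Gamma$ now contains no plain curve. Its
projection is embedded and disjoint from the rest, so it is a split unknotted
sphere. Delete it, unless it is the only component. This removes a summand
$S^1\times S^3$ from the cover, so the result is definite. The value of $\Deg$
is unchanged, since the sphere is restored by a compression along a trivial
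disk.
\qed

\medskip
A reduced diagram may still have any number of plain circles. They are arranged
as follows.

\begin{lemma}\label{structlemma}
Let $F$ be definite, with $h(F)\leq h$ and a reduced diagram with at most $t$
triple points. Then $\pi(F)$ has a compact neighborhood
$$U=U_0\cup(V\times S^1)\subset S^3,$$
where $V$ is an oriented surface, possibly empty. The two parts meet in
disjoint annuli $e_i\times S^1$, $i=1,\ldots,n$, for arcs
$e_i\subset\partial V$, and the following hold.
\begin{enumerate}
\setlength{\itemsep}{-2pt}
\item For given $t$ and $h$ there are finitely many possibilities, up to
diffeomorphism, for $U_0$ together with these annuli and the part of the
diagram in $U_0$.
\item After a change of heights, the part of $F$ over $V\times S^1$ is
$\tau\times S^1$. Here $\tau\subset V\times[0,1]$ is a union of arcs, with one
end point over each $e_i$.
\item On $V\times S^1$, the spin structure of $S^3$ is the product of a spin
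structure on $V$ and the bounding one on $S^1$.
\end{enumerate}
\end{lemma}
{\it Proof.\/}
In this proof, bounded means bounded in terms of $t$ and $h$. The components of
the singular set that contain triple points have at most $6t$ edges. The other
components that are not plain have disjoint one-sided preimages, so there are
at most $h$ of them. Thus $\Gamma$ is a graph of bounded size. The number of
components of $F$ is then bounded, since at most $h$ of them are not spheres.
So $F\setminus\Gamma$ has bounded topological type.

The plain curves are disjoint and two-sided, and none bounds a disk in
$F\setminus\Gamma$. Hence they fall into a bounded number of parallel families.
Enclose the families in disjoint annuli in $F\setminus\Gamma$, and let $F_1$ be
the union of these annuli and $F_0$ the closure of the rest. The images of
$F_0$ and $F_1$ meet only along their common boundary circles.

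A neighborhood $U_0$ of $\pi(F_0)$ is assembled from a bounded number of balls
at the vertices, tubes along the edges, and interval bundles over faces of
bounded topological type. This gives (1).

The set $\pi(F_1)$ consists of annuli that cross along circles parallel to
their cores. So it has a neighborhood that is a circle bundle over a surface
$V$ with boundary, in which it is a union of fibers. If $V$ were
non-orientable, the bundle would contain a Klein bottle, which is impossible in
$S^3$. Hence the bundle is trivial. The crossing information is constant along
fibers, and this gives (2).

For (3), take in each component of $V\times S^1$ a fiber $\gamma$ that lies on
a single sheet, and let $c\subset F$ be its preimage. Let $f$ be the linking
number of $\gamma$ with a nearby fiber. The vertical annulus from $c$ to
$\gamma\times\{1\}$, together with a Seifert surface pushed into $B_+$, is a
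surface that meets $F$ only in its boundary $c$. The double cover is trivial
over its interior. So its preimage in $\Sigma(F)$ is a closed orientable
surface made of two copies, and has self-intersection $\pm2f$. The same
construction with $B_-$ gives $\mp2f$. Since $\Sigma(F)$ is definite, $f=0$.
The spin structure of $S^3$ is the bounding one on a $0$-framed knot, and (3)
follows.
\qed

\section{Stacked diagrams in spin $3$-manifolds}\label{doublesec}

\subsection*{Definitions}

Let $F$ be definite. Let $U\subset S^3$ be a compact $3$-dimensional
submanifold, other than $S^3$, that contains $\pi(F)$ in its interior. Let $R$
be the closure of its complement. Both carry the spin structure of $S^3$. Put
$\T=\R/2\Z$ and $\widetilde\T=\R/4\Z$. Let $2F\subset U\times\T$ be the union
of $F\subset U\times[0,1]$ and its translate in $U\times[1,2]$.

The pair $(S^3\times\T,2F)$ is obtained from two copies of $(S^4,F)$ by two
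$0$-surgeries, each joining $B_+$ in one copy to $B_-$ in the other. Each
surgery lifts to the double covers in two ways. Fix $x\in R$, and choose the
lifts so that the circle $\{x\}\times\T$ has connected preimage. Call the
resulting real $4$-manifold $W(S^3)$.

When $x$ moves across a sheet of the diagram, the circle $\{x\}\times\T$
crosses $2F$ twice. Hence this circle has connected preimage for {\it every}
$x\in R$. This is the reason for using two copies of $F$. Since the cover is
trivial over $S^3\times\{0\}$, we can identify the preimage of $R\times\T$ with
$R\times\widetilde\T$, on which $\iota$ is translation by $2$.

\begin{definition}{\rm
Let $Y=U\cup R'$ be any closed spin $3$-manifold that contains $U$ with its
given spin structure. Let $W(Y)$ be obtained from $W(S^3)$ by replacing
$R\times\widetilde\T$ with $R'\times\widetilde\T$. It is a double cover of
$Y\times\T$ branched along $2F$.
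}\end{definition}

\subsection*{Changing the ambient manifold}

\begin{lemma}\label{spinlemma}
The manifold $W(S^3)$ is definite. Every real spin$^c$ structure $\s$ on it
restricts on $R\times\widetilde\T$ to that of the circle piece over $R$.
\end{lemma}
{\it Proof.\/}
The first statement follows from Proposition~\ref{surgprop}(c). For the second
we treat each component of $R$ separately, and denote it again by $R$. For an
integer $m$, the slice $R\times\{m\}$ lies in a lift of $S^3\times\{m\}$. On
this $3$-sphere the determinant line bundle of $\s$ has a trivialization,
unique up to homotopy.

The obstruction to extending these trivializations over $R\times[m,m+1]$ lies
in $H^1(R;\Z)$. Its value on a knot $\gamma\subset R$ is $\pm c_1(\s)[S]$,
where $S$ is the annulus $\gamma\times[m,m+1]$ closed up by Seifert surfaces in
the two $3$-spheres. The surface $S$ projects injectively into
$S^3\times[m,m+1]$, so $S\cdot S=S\cdot\iota S=0$. By Lemma~\ref{zerolemma} the
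obstruction vanishes. We may take the trivialization at $m=2$ to be the image
under $J$ of that at $m=0$. Extend over $R\times[0,2]$ and apply $J$. This
gives a $J$-invariant trivialization over $R\times\widetilde\T$.

This trivialization reduces $\s$ to a spin structure whose quaternionic
structure $j$ commutes with $J$. So $\tilde\iota=j^{-1}J$ is a spin lift of
$\iota$ with $\tilde\iota^2=-1$. The spin lifts of a half-turn are plus and
minus parallel transport, so the spin structure is the bounding one along
$\widetilde\T$. On $R\times\{0\}$ it is that of $S^3$, by construction.
Finally, the two lifts give real structures $\pm J$, which are conjugate by the
constant gauge transformation $i$.
\qed

\begin{proposition}\label{doubleprop}
For every $Y$, the manifold $W(Y)$ is definite and
$\Deg(F)^2\leq\Deg(W(Y))$.
\end{proposition}
{\it Proof.\/}
Multiplicativity and Proposition~\ref{surgprop}(c) give
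$\Deg(F)^2\leq\Deg(W(S^3))$. On $R\times\widetilde\T$, on
$R'\times\widetilde\T$, and on their common boundary, $\iota$ is homotopic to
the identity. So these spaces have no anti-invariant real homology. By the
Mayer--Vietoris sequence, $W(Y)$ and $W(S^3)$ have the same anti-invariant
intersection form, and $W(Y)$ is definite.

Choose metrics on $R$ and $R'$ with the same product collar. Make the circle so
short that both circle pieces are inert (Example~\ref{circleex}). The spin
structures of $R$ and $R'$ agree on $\partial U$. By Lemma~\ref{spinlemma} and
Theorem~\ref{excthm}, every admissible structure on $W(S^3)$ gives one on
$W(Y)$ with the same degree.
\qed

\section{Bounds for triple point numbers}\label{boundsec}

\subsection*{Constructions}

Let $F$ and $U=U_0\cup(V\times S^1)$ be as in Lemma~\ref{structlemma}. We
construct a suitable manifold $Y$ for them.

For $i=1,\ldots,n$, let $C_i$ be an abstract circle that contains the arc
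$e_i$. Attach $C_i\times S^1\times[-1,0]$ to $U_0$ along
$e_i\times S^1\times\{-1\}$, and attach $C_i\times[0,1]$ to $V$ along
$e_i\times\{1\}$. Take one more circle $C_0$. Add a disjoint solid torus
$C_0\times D^2$ to the first manifold, and a disjoint annulus $C_0\times[0,1]$
to the second. Call the results $U_0^+$ and $V^+$.

Glue $U_0^+$ to $V^+\times S^1$ along the tori $C_i\times S^1\times\{0\}$,
$i=0,\ldots,n$. The result contains a copy of $U$, with collars
$e_i\times S^1\times[-1,1]$ inserted. By Lemma~\ref{structlemma}(3), the spin
structure of $U$ extends to it so that every $C_i$, as well as $S^1$, has the
bounding spin structure.

Each of the gluing tori is then a spin boundary. Hence the rest of
$\partial U_0^+$ is a spin boundary too. Cap it off to obtain a compact spin
$3$-manifold $Y_0$ with boundary $\bigcup_iC_i\times S^1$. For given $t$ and
$h$ there are finitely many spin manifolds $U_0^+$, and we choose one cap for
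each of them, once and for all. In the same way, cap off the rest of
$\partial V^+$ with a connected spin surface. This gives a connected spin
surface $\widehat V$ with boundary $\bigcup_iC_i$. Put
$$Y=Y_0\cup(\widehat V\times S^1).$$

In $Y\times\T$, the surface $2F$ meets $(\widehat V\times\T)\times S^1$ in
$2\tau\times S^1$, where $2\tau\subset\widehat V\times\T$ is two stacked copies
of $\tau$. Let $M$ be the exterior of the $n$ arcs $2\tau$ in
$\widehat V\times\T$. It is a connected oriented $3$-manifold, and
$$Y\times\T=X\cup(M\times S^1).$$
Here $X$ is $Y_0\times\T$ with $n$ copies of ($3$-dimensional
$1$-handle)$\,\times\,S^1$ attached. It contains $2F$. One component of $X$ is
$T_0\times D^2$, where $T_0=C_0\times\T\subset\partial M$, and this component
misses $2F$.

The circles $\{p\}\times S^1$ with $p\in T_0$ bound disks in this component.
Hence the double cover over $M\times S^1$ is $\widetilde M\times S^1$ for a
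double cover $\widetilde M\to M$. The manifold $\widetilde M$ is connected,
because the $\T$-circles in $T_0$ have connected preimages. Thus
\begin{equation}\label{decompeq}
W(Y)=\widetilde X\cup(\widetilde M\times S^1).
\end{equation}

\begin{definition}{\rm
The {\em core} of the diagram consists of the branched cover
$\widetilde X\to X$, the product structure $\partial M\times S^1$ on
$\partial X$, and the component $T_0\times D^2$, up to diffeomorphism.
}\end{definition}

A core is determined by $Y_0$ with the diagram in it, a pairing of the $2n$ end
points of $2\tau$, and one of finitely many double covers. By
Lemma~\ref{structlemma}(1), {\it there are finitely many cores for given $t$
and $h$}. All the remaining complexity of $F$ is in $M$.

\begin{lemma}\label{fillinglemma}
Fix a core. Let $\widetilde M\to M$ range over the connected double covers of
compact oriented $3$-manifolds, with the given boundary, for which
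$\widetilde X\cup(\widetilde M\times S^1)$ is definite. Then $\Deg$ takes at
most two values on these $4$-manifolds.
\end{lemma}
{\it Proof.\/}
Two such covers glue to a double cover of $M\cup-M'$, which has a class in the
bordism group $\Omega_3(B\Z_2)\cong\Z_2$. This difference class is additive. So
it suffices to show that the corresponding manifolds $W$ and $W'$ have the same
value of $\Deg$ when the class is zero.

In that case there is a cobordism from $M$ to $M'$, relative to the boundary,
over which the cover extends. We may assume that it has no $0$- or $4$-handles.
Since $\widetilde M$ is connected, the core of each $1$-handle can be closed up
in $M$ to a loop over which the cover is trivial. Surgery on this loop trades
the $1$-handle for a $2$-handle, and the cover still extends. Treat the
$3$-handles in the same way from the other end. Thus $M'$ is obtained from $M$
by surgery on a framed link $L_1\cup\cdots\cup L_m$. The two covers agree on
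the exterior of the link, and they are trivial over the removed and the
inserted solid tori.

Join the tubular neighborhoods of the $L_i$ to $T_0$ by disjoint arcs. Let
$H_i\subset M$ be the tubular neighborhood of $L_i$ together with a
neighborhood of its arc. Let $H_i'\subset M'$ be the inserted solid torus
together with the same neighborhood of the arc. Each of them is a solid torus
that meets the boundary in a disk $d_i\subset T_0$. Put
$$K_i=(H_i\times S^1)\cup(d_i\times D^2),\qquad
K_i'=(H_i'\times S^1)\cup(d_i\times D^2).$$
The $K_i$ are disjoint, they miss the branch locus, and the cover is trivial
over them. The same holds for the $K_i'$. Moreover $W$ and $W'$ agree outside
the preimages of these sets.

Each $K_i$ or $K_i'$ is $T^2\times D^2$ with a $2$-handle attached along a
circle factor of $T^2$, with the product framing. In the usual Kirby diagram of
$T^2\times D^2$, the Borromean rings with two dotted components, this handle
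cancels one dotted circle. What remains is a dotted circle and a split
$0$-framed unknot. So each of these manifolds is
$(S^1\times B^3)\,\natural\,(S^2\times D^2)$, and surgery on its $2$-sphere
turns it into $\natural^2(S^1\times B^3)$.

Every diffeomorphism of $\#^2(S^1\times S^2)$ extends over
$\natural^2(S^1\times B^3)$, by Laudenbach and Po\'enaru \cite{LP}. Therefore
$W$ and $W'$ become equivariantly diffeomorphic after surgery on $m$ exchanged
pairs of spheres in each. Proposition~\ref{surgprop}(b) gives
$\Deg(W)=\Deg(W')$.
\qed

\begin{theorem}\label{boundthm}
For all $t,h\geq0$ there is an integer $b(t,h)$ such that
$$\Deg(F)\leq b(t,h)$$
for every definite surface-link $F\subset S^4$ with $t(F)\leq t$ and
$h(F)\leq h$. In particular, Miyazawa's degree of a $2$-knot $F$ is at most
$b(t(F),0)$.
\end{theorem}
{\it Proof.\/}
By Lemma~\ref{redlemma} we may assume that $F$ has a reduced diagram with at
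most $t$ triple points. Let $Y$ be the manifold constructed above. By
Proposition~\ref{doubleprop}, $W(Y)$ is definite and
$\Deg(F)^2\leq\Deg(W(Y))$. There are finitely many cores for the given $t$ and
$h$. By (\ref{decompeq}) and Lemma~\ref{fillinglemma}, each of them allows at
most two values of $\Deg(W(Y))$.
\qed

\subsection*{Triple point numbers of topologically unknotted surfaces}

We recall the earlier lower bounds before giving the application.

\begin{itemize}
\setlength{\itemsep}{-2pt}
\item
Yajima \cite{Yaj} proved that a $2$-knot with $t=0$ is ribbon, and Kamada
\cite{Kam} showed that $t$ is unbounded on $2$-knots.

\item
Satoh and Shima \cite{SS04,SS05} used quandle $3$-cocycles to show that the
$2$- and $3$-twist-spun trefoils have $t=4$ and $t=6$. Satoh \cite{Sat16} and
Inoue \cite{Ino} found twist-spun knots with $t=8$ by the same method.

\item
Satoh \cite{Sat01} found two-component non-orientable surface-links with
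arbitrarily large $t$. Kamada and Oshiro \cite{KO,Osh} extended the cocycle
method to non-orientable surfaces by using symmetric quandles.

\item
Carter, Oshiro and Saito \cite{COS} used such cocycles to obtain connected
non-orientable surfaces with large $t$ in thickened $3$-manifolds.
\end{itemize}

If a connected non-orientable surface in $S^4$ has knot group $\Z_2$, then its
fundamental symmetric quandle has one element. All its colorings are constant,
so every quandle cocycle, with any coefficients, gives weight zero to every
triple point. We apply Theorem~\ref{boundthm} to surfaces of this kind.

Let $P_+$ be the unknotted projective plane with normal Euler number $2$. Its
cross-cap diagram has no triple point. Let $C$ be the $1$-roll-spun $2$-knot of
the $(-2,3,7)$-pretzel knot. Write $\#^kF$ for the connected sum of $k$ copies
of $F$. We use the following results.

\begin{enumerate}
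\setlength{\itemsep}{-2pt}
\item[(i)]
For every $k$, the projective plane $P_+\#(\#^kC)$ has knot group $\Z_2$ and is
topologically isotopic to $P_+$. This is proved in \cite{Miy}, using the
unknotting theorem of \cite{COP}.
\item[(ii)]
The admissible structures on $\Sigma(P_+)=\overline{\mathbb{CP}}{}^2$ have
degree $1$. The double branched cover of any $2$-knot has an admissible
structure that comes from its spin structure, and for $C$ its degree is $3$
\cite{Miy}.
\item[(iii)]
The degree is multiplicative under equivariant connected sum at fixed points,
and hence under connected sum of surfaces \cite{Miy,Bar}.
\end{enumerate}

\begin{theorem}\label{mainthm}
For every $h\geq1$, the smooth surfaces
$$F_{h,k}=(\#^hP_+)\,\#\,(\#^kC)\subset S^4,\qquad k=0,1,2,\ldots,$$
are all topologically isotopic to the unknotted surface $\#^hP_+$, whose triple
point number is $0$, and
$$\lim_{k\to\infty}t(F_{h,k})=\infty .$$
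More generally, for every $2$-knot $S$ the surfaces $S\#F_{h,k}$ are
topologically isotopic to one another, and $t(S\#F_{h,k})\to\infty$ as
$k\to\infty$, uniformly in $S$.
\end{theorem}
{\it Proof.\/}
The topological statements follow from (i) by taking connected sums. The
surface $S\#F_{h,k}$ has non-orientable genus $h$ and normal Euler number $2h$,
so it is definite. The degree of $S$ is odd, hence at least $1$. By (ii) and
(iii), $\Deg(S\#F_{h,k})\geq3^k$. Theorem~\ref{boundthm} now gives
$t(S\#F_{h,k})>t$ whenever $3^k>b(t,h)$.
\qed

\medskip
Mirror images give the same result for normal Euler number $-2h$.

\begin{example}{\rm
Already $F_{1,1}=P_+\#C$ has positive triple point number. Suppose a definite
projective plane has a diagram with no triple point, and reduce it as in
Lemma~\ref{redlemma}. One component is a projective plane and any others are
spheres. Two one-sided curves in a projective plane must meet, so $\Gamma$ is
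empty or is the preimage of one double arc. In either case no sphere and no
plain curve remains. A projective plane does not embed in $S^3$, so there is
exactly one double arc. The diagram is then a cross-cap closed up by an embedded
disk, and the surface is $P_+$. Hence $\Deg=1$, whereas $\Deg(F_{1,1})\geq3$.
}\end{example}

\begin{remark}{\rm
The proof does not give an explicit value of $b(t,h)$. Connected sums of
diagrams show that $t(F_{h,k})\leq k\,t(C)$, and we do not know whether the
growth is linear. Also, Theorem~\ref{boundthm} applies to all $2$-knots, but
the surfaces of Theorem~\ref{mainthm} are non-orientable. We do not prove here
that $t$ is unbounded on a topological isotopy class of $2$-knots. This would
follow from Theorem~\ref{boundthm} for any such class on which $\Deg$ is
unbounded.
}\end{remark}

\end{document}
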